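\documentclass[aps,prb,twocolumn,amsfonts,amsmath,amssymb,nofootinbib,10pt]{revtex4-2}
\usepackage[colorlinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}

\title{Sharp transition in the Loschmidt echo of noisy quantum circuits\\at finite local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak-noise dynamics of the operator Loschmidt echo in circuits of randomly timed Haar gates, for every local dimension $q\ge2$ and every spatial dimension $d$. The existing exact solution requires $q\to\infty$ and $d=1$, and it gives a smooth crossover from Gaussian to exponential decay. We first express the circuit-averaged echo through a biased voter model. We then prove a scaling law for its logarithm that holds at early, intermediate, and late times. As the noise strength $p$ vanishes, the crossover sharpens into a transition at a time $t_*\propto p^{-1/d}$, after which the echo decays at the rate of the noiseless mean-square autocorrelation. For $d=1$ the transition is of third order, the scaling function is elementary, and we obtain the exact $p^{2/3}$ correction to the late-time rate. For $d\ge2$ the transition is of second order. Finally, we show that individual circuits obey the same law up to a constant factor in the exponent.
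\end{abstract}

\maketitle

\section{Introduction}

Under chaotic many-body dynamics, a local operator spreads over an ever larger region~\cite{nahum2018,keyserlingk2018}. In a real device, every site that it reaches is one more place where an error can damage it, so operator growth amplifies even very weak noise. The Loschmidt echo~\cite{peres1984,jalabert2001,gorin2006}, which compares two imperfect runs of the same evolution, measures this amplification. Schuster and Yao~\cite{schuster2023} identified its instantaneous decay rate with the noise rate times the operator size, and deduced that ballistic growth gives Gaussian decay in one dimension.

Yoshimura and S\'a~\cite{yoshimura2025} followed the echo to later times. They argued that, at noise strength $p$, the Gaussian law gives way gradually around $t\sim1/p$ to an exponential whose rate stays finite as $p\to0$. They proved this for a one-dimensional Floquet circuit, the dissipative random phase model (DRPM), in the limit of infinite local dimension $q$. A finite rate at vanishing noise is also known from studies of the Liouvillian gap~\cite{mori2024,kim2026}. At finite $q$, the closest results to ours are those of Jacoby, Huse, and Gopalakrishnan~\cite{jacoby2025} and of Zhang, Nie, and von Keyserlingk~\cite{zhang2024}. These works follow the endpoints of an operator in one dimension and replace the noise by a damping proportional to its length. Within this approximation they find the late-time rate and a stationary size of order $1/p$, and Ref.~\cite{jacoby2025} finds a correction to the rate of order $p^{2/3}$.

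That replacement is the main obstacle to a proof. For $t\gtrsim1/p$ the echo is dominated by exponentially rare growth histories, and these need not have a typical interior: an operator might escape the noise by opening large holes. In more than one dimension, there is no closed endpoint dynamics to start from.

In this paper, we solve the weak-noise problem without this approximation for a Haar-random circuit with any $q\ge2$, in any spatial dimension $d$. We obtain the whole function that joins the two regimes and prove that it is singular at a time $t_*\propto p^{-1/d}$. In one dimension $t_*$ grows as $\log q$, which explains why the transition is absent from the solution at $q=\infty$. We also prove the late-time predictions of Ref.~\cite{jacoby2025} for the rate, and we bound the echo of individual circuits from both sides. Our gates are random in time. This matters at finite $q$, where the averaged echo of the DRPM turns out to have no noise-independent decay rate at all (Appendix~\ref{app:floquet}).

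\section{Loschmidt echo in noisy random circuits}

We place a $q$-state spin on each site of $\mathbb{Z}^d$. Every nearest-neighbor bond carries an independent Poisson clock of rate one. When the clock rings, a fresh Haar-random gate acts on the bond. For $d=1$ this is the continuous-time circuit of Ref.~\cite{jacoby2025}. Counting lattice paths shows that a time-ordered chain of gates leads from a given site to distance $r$ within time $t$ with probability at most
\begin{equation}\label{eq:cone}
 (2dt)^r/r!\le e^{6dt-r}.
\end{equation}
We can therefore work directly in infinite volume.

The noise consists of Haar-random one-site unitaries, which hit each site at rate $\gamma/2$. Averaged over one unit of time, it is the depolarizing channel of strength $p=1-e^{-\gamma/2}$, so $\gamma\simeq2p$ for weak noise.

Let $\langle\cdots\rangle$ be the normalized trace, and let $\cO$ be a traceless Hermitian operator at the origin with $\langle\cO^2\rangle=1$. We evolve it twice, with the same gates but independent noise. The operator Loschmidt echo is the overlap of the two results. As in Ref.~\cite{yoshimura2025}, its noise average is the squared norm of the noise-averaged operator $\cO(t)$. We write
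\begin{equation}
 \cN_U(t)=\langle\cO(t)\cO(t)\rangle,\qquad \cN(t)=\overline{\cN_U(t)},
\end{equation}
where the overline averages over the gates and their times.

The following constants appear throughout:
\begin{gather}
 \alpha=\frac{1}{q^2+1},\qquad \beta=1-\alpha,\qquad v_B=\beta-\alpha,\nonumber\\
 w=\frac{2q}{q^2+1},\quad \rho=1-q^{-2},\quad g=\rho\gamma,\quad \delta=\frac{\gamma}{q^2}.
\end{gather}
We hold $q$ and $d$ fixed. The letters $c,C$ denote positive constants that do not depend on $t$ or $\gamma$, and $x_+=\max(x,0)$.

\section{Operator size and the biased voter model}

Decompose $\cO(t)$ into components whose nonidentity factors occupy exactly the set $A$. The averaged weights of these components follow a Markov chain $A_t$ with $A_0=\{0\}$~\cite{harrow2009,nahum2018,keyserlingk2018}. A gate on an empty bond does nothing. Any other gate leaves only its first site occupied with probability $\alpha$, only its second with probability $\alpha$, and both with probability $v_B$. The noise damps the weight of $A$ at rate $\gamma|A|$, and hence
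\begin{equation}\label{eq:FK}
 \cN(t)=\EE\,e^{-\gamma Y_t},\qquad Y_t=\int_0^t|A_s|\,\dd s .
\end{equation}
The average operator size, defined as a ratio of circuit averages, is
\begin{equation}\label{eq:size}
 \Sigma(t)=\frac{\EE[|A_t|e^{-\gamma Y_t}]}{\cN(t)}=-\frac1\gamma\,\partial_t\log\cN(t).
\end{equation}

We also need the return weight and its noiseless decay rate,
\begin{equation}
\begin{split}
 \cR_\gamma(t)&=\EE[e^{-\gamma Y_t};A_t=\{0\}],\\
 \Gamma_d&=-\lim_{t\to\infty}t^{-1}\log\cR_0(t).
\end{split}
\end{equation}
Since $\cR_\gamma(t+s)\ge\cR_\gamma(t)\cR_\gamma(s)$, the limit exists and $\cR_0(t)\le e^{-\Gamma_dt}$. Once a gate has touched the origin, the averaged weight there is shared equally among the $q^2-1$ traceless basis operators. Without noise, $\overline{\langle\cO(t)\cO\rangle^2}$ therefore lies between $\cR_0(t)/(q^2-1)$ and $\cR_0(t)$. Thus $\Gamma_d$ is the decay rate of the mean-square autocorrelation of the closed system.

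A second description is a version of the biased walk used for noisy circuits by Dalzell, Hunter-Jones, and Brand\~ao~\cite{dalzell2024}. Given a finite set $B$, keep each of its points independently with probability $\rho$, and call the result a thinning of $B$. It is the support of a uniformly random operator string on $B$. Let $\Lambda u(B)$ be the mean of a function $u(A)$ over thinnings.

A gate with both or neither of its sites in $B$ preserves the law of the thinning. If exactly one site is in $B$, the bond is empty after the gate with probability $q^{-2}=\alpha+\beta q^{-4}$. The outcome is then the same as adding the missing site to $B$ with probability $\beta$ and removing the occupied site with probability $\alpha$. For the noise, conditioning on whether each point $x$ is kept gives
\begin{multline}
 -\gamma\Lambda(|A|u)(B)=-g|B|\,\Lambda u(B)\\
 +\delta\sum_{x\in B}\big[\Lambda u(B\setminus\{x\})-\Lambda u(B)\big].
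\end{multline}
Accordingly, let $B_t$ start from $\{0\}$, gain a site at rate $\beta$ and lose one at rate $\alpha$ across each boundary bond, and suffer deletions at rate $\delta$ per site. Let $\cG_A$ and $\cG_B$ be the generators of the two chains, including the damping terms $-\gamma|A|$ and $-g|B|$. We have shown that $\cG_B\Lambda=\Lambda\cG_A$. For $u\ge0$ with $u(\emptyset)=0$, this gives
\begin{equation}\label{eq:intertwine}
 \rho\,\EE[e^{-\gamma Y_t}u(A_t)]=\EE\big[e^{-g\int_0^t|B_s|\dd s}\Lambda u(B_t)\big].
\end{equation}
The choice $u=\one_{A\neq\emptyset}$ has $\Lambda u=1-q^{-2|B|}$, so
\begin{equation}\label{eq:sandwich}
 \rho\,\cN(t)\le\EE\big[e^{-g\int_0^t|B_s|\dd s};B_t\neq\emptyset\big]\le\cN(t).
\end{equation}

Without deletions, the process is the biased voter model, which we denote by $B^0_t$. It can be built from the clocks as follows. At each ring, one site copies the other, with probability $\alpha$ for each direction. With the remaining probability $v_B$, both sites become occupied if either was. These rules are additive: the cluster grown from a set is the union of the clusters grown from its points. The size $|B_t^0|$ is a random walk that steps up with probability $\beta$ and jumps at rate $m(B^0_t)$, where $m(B)$ is the number of boundary bonds of $B$. By the gambler's ruin formula,
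\begin{equation}\label{eq:ruin}
 \PP\big(\inf\nolimits_t|B^0_t|\le|B^0_0|-j\big)\le q^{-2j},
\end{equation}
and a single site survives forever with probability $\rho$.

We use the shape theorem of Bramson and Griffeath~\cite{bramson}. It states that there is a norm on $\mathbb{R}^d$, with unit ball $D$, such that for every $\epsilon>0$, almost surely on survival,
\begin{equation}\label{eq:shape}
 (1-\epsilon)tD\cap\mathbb{Z}^d\subset B_t^0\subset(1+\epsilon)tD
\end{equation}
for all large $t$. Let $\Omega_d$ be the volume of $D$. For $d=1$ the cluster is an interval whose ends drift at speed $v_B$, so $\Omega_1=2v_B$. Equation~\eqref{eq:intertwine} at $\gamma=0$ and the tail bound \eqref{eq:cone} then give
\begin{equation}\label{eq:mean}
 \EE|A_t|=\EE|B_t^0|=[1+o(1)]\,\rho\,\Omega_dt^d .
\end{equation}

\section{Weak-noise picture}

\subsection{Dominant growth histories}

We first give a heuristic account of the result. The proof in Sec.~\ref{sec:proof} does not rely on it.

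In one dimension, suppose that $B_s$ remains an interval. A unit of length gained at time $s$ is exposed to noise until time $t$, at a cost $e^{-\lambda}$ with $\lambda=g(t-s)$. The length then effectively rises at rate $2\beta e^{-\lambda}$ and falls at rate $2\alpha e^{\lambda}$, while weight is lost at the rate
\begin{equation}\label{eq:h}
\begin{split}
 h(\lambda)&=2\beta(1-e^{-\lambda})+2\alpha(1-e^{\lambda})\\
 &=2-2w\cosh(\lambda-\log q).
\end{split}
\end{equation}
The drift vanishes at $\lambda=\log q$, where $h$ is maximal. For larger $\lambda$ the operator would shrink, which a small operator cannot do. If $gt>\log q$, it therefore waits and grows only during the final interval of duration $(\log q)/g$.

For $d\ge2$, slowing a front of radius $r$ costs of order $r^{d-1}$ per unit time in the exponent, whereas staying microscopic costs only $\Gamma_d$. The operator should thus wait, and then grow at full speed for a time $s\le t$. The total cost is
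\begin{equation}\label{eq:cost}
 \Gamma_d(t-s)+\frac{g\,\Omega_d\,s^{d+1}}{d+1}.
\end{equation}
Its minimum moves away from $s=t$ once $g\Omega_dt^d>\Gamma_d$.

\subsection{Dynamics of the Loschmidt echo}

Our main result is that these histories give the exact asymptotics. For every $q\ge2$ and $d\ge1$,
\begin{equation}\label{eq:main}
 -\log\cN(t)=[1+o(1)]\,g^{-1/d}F_d(g^{1/d}t)
\end{equation}
as $t\to\infty$ and $\gamma\to0$, \emph{at any relative speed}. In one dimension, $\Gamma_1=2(1-w)$ and $F_1(\tau)=\int_0^\tau h(\min(\lambda,\log q))\,\dd\lambda$, that is,
\begin{equation}\label{eq:F1}
 F_1(\tau)=\begin{cases}
 2\tau-2v_B+2w\sinh(\log q-\tau),&\tau\le\log q,\\
 \Gamma_1\tau-2v_B+2w\log q,&\tau\ge\log q.
 \end{cases}
\end{equation}
For $d\ge2$, minimizing Eq.~\eqref{eq:cost} gives
\begin{equation}\label{eq:Fd}
 F_d(\tau)=\int_0^\tau\min(\Omega_d\sigma^d,\Gamma_d)\,\dd\sigma ,
\end{equation}
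where $2d(1-w)\le\Gamma_d\le2dv_B$.

The exponent is $g\Omega_dt^{d+1}/(d+1)$ at early times and $\Gamma_dt$ at late times. The two regimes meet at
\begin{equation}
 t_*=\begin{cases}(\log q)/g,&d=1,\\ [\Gamma_d/(g\Omega_d)]^{1/d},&d\ge2,\end{cases}
\end{equation}
where $F_1'''$ and $F_{d\ge2}''$ jump. By Eq.~\eqref{eq:size}, $\gamma\Sigma$ converges to $F_d'(\tau)$ when both are averaged over any fixed window of $\tau=g^{1/d}t$. In this sense the size reaches the plateau $\Gamma_d/\gamma$ at $t_*$ and stays there.

For a qubit chain, $\Gamma_1=2/5$ and $t_*\simeq(2\log2)/(3p)$. As $q\to\infty$, $F_1'(\tau)\to2(1-e^{-\tau})$. Up to the value of the butterfly velocity, this is the smooth crossover that the DRPM solution of Ref.~\cite{yoshimura2025} gives at weak coupling.

We prove two further statements. First, the rate $\Gamma(\gamma)=-\lim_{t\to\infty}t^{-1}\log\cN(t)$ exists at fixed noise, and for $d=1$
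\begin{equation}\label{eq:airy}
 \Gamma(\gamma)=\Gamma_1+[a_1+o(1)]\,(wg^2)^{1/3}
\end{equation}
as $\gamma\to0$. Here $-a_1\approx-2.338$ is the first zero of the Airy function. This confirms the endpoint theory of Ref.~\cite{jacoby2025}. At $q=\infty$ the correction is instead linear in $p$~\cite{yoshimura2025}.

Second, suppose that $\gamma t^{d+1}\to\infty$ in the limit \eqref{eq:main}. For every $\epsilon>0$, a single circuit then satisfies
\begin{equation}\label{eq:typical}
 1-\epsilon\le\frac{-\log\cN_U(t)}{g^{-1/d}F_d(g^{1/d}t)}\le C
\end{equation}
with probability tending to one. The two regimes and the scale $p^{-1/d}$ are therefore not artifacts of the circuit average.

\section{Proof at finite local dimension}
\label{sec:proof}

\subsection{Reduction to a fixed scaled time}

We begin with the cost of staying small. The chain $A_t$ is reversible with respect to the weights $(q^2-1)^{|A|}$, so
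\begin{equation}
 \sum_A\frac{\PP(A_t=A)^2}{(q^2-1)^{|A|-1}}=\cR_0(2t)\le e^{-2\Gamma_dt}.
\end{equation}
For fixed $R$, only polynomially many sets with $|A|\le R$ lie within distance $t^2$ of the origin. By Eq.~\eqref{eq:cone}, all other sets together have superexponentially small probability. The Cauchy--Schwarz inequality gives the second bound in
\begin{equation}\label{eq:small}
 \PP(0<|B^0_t|\le R)\le\PP(|A_t|\le R)\le e^{-\Gamma_dt+o(t)},
\end{equation}
and the first follows from Eq.~\eqref{eq:intertwine}.

This allows us to bound $\Gamma_d$. A one-site support branches at rate $2dv_B$, so $\Gamma_d\le2dv_B$. The generator of $B^0$ multiplies $q^{-|B|}$ by $-(1-w)m(B)$, and $m\ge2d$ for nonempty sets. Equation~\eqref{eq:intertwine} then gives
\begin{equation}
 \cR_0(t)\le q^2\,\EE[q^{-|B_t^0|};B_t^0\ne\emptyset]\le q\,e^{-2d(1-w)t},
\end{equation}
so $\Gamma_d\ge2d(1-w)$.

For $d=1$, $|B^0_t|$ is a walk $X_t$ with rates $2\beta$ up and $2\alpha$ down, absorbed at zero. Conjugation by $q^n$ turns its generator, with damping $gn$ included, into $-H_g$, where
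\begin{equation}\label{eq:H}
 H_g=2(1-w)-w\Delta+gn
\end{equation}
and $\Delta$ is the Dirichlet lattice Laplacian on $n\ge1$. The spectral measure of $H_0$ at $n=1$ extends down to $2(1-w)$, which is thus the decay rate of $\PP(|B_t^0|=1)$. Equation~\eqref{eq:small} now shows that $\Gamma_1=2(1-w)$.

Next, we have
\begin{equation}\label{eq:mult}
 \cR_\gamma(t)\,\cN(s)\le\cN(t+s)\le\cN(t)\,\cN(s).
\end{equation}
The first inequality is the Markov property. For the second, note that using the same gate outcomes for two initial sets preserves inclusion, and that $A_t$ always contains a point. The second inequality implies that $\Gamma(\gamma)$ exists. For any fixed $T$ we also have $\cR_\gamma(t)\ge\cR_\gamma(T)^{\lfloor t/T\rfloor}e^{-(2d+\gamma)T}$, and $\cR_\gamma(T)\to\cR_0(T)$ as $\gamma\to0$. Since $T$ is arbitrary,
\begin{equation}\label{eq:return}
 \cR_\gamma(t)\ge e^{-[\Gamma_d+o(1)]t}\qquad(t\to\infty,\ \gamma\to0).
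\end{equation}
Finally, Jensen's inequality and Eq.~\eqref{eq:mean} give
\begin{equation}\label{eq:jensen}
 -\log\cN(t)\le[1+o(1)]\,\frac{g\,\Omega_d\,t^{d+1}}{d+1}.
\end{equation}

Suppose that Eq.~\eqref{eq:main} is known for each fixed $\tau=g^{1/d}t$. It suffices to extend it to sequences on which $\tau$ has a limit in $[0,\infty]$. Finite nonzero limits are covered by monotonicity in $t$.

If $\tau\to\infty$, fix $\tau_1$ and cut $[0,t]$ into pieces of length $\tau_1g^{-1/d}$. Equation~\eqref{eq:mult} gives $-t^{-1}\log\cN\ge F_d(\tau_1)/\tau_1-o(1)$, and $F_d(\tau_1)/\tau_1\to\Gamma_d$ as $\tau_1\to\infty$. Equation~\eqref{eq:return} supplies the opposite bound.

If $\tau\to0$, compare with the stronger noise $\gamma'$ for which the same $t$ has scaled time $\tau_1$. By Eq.~\eqref{eq:FK}, $-\log\cN$ is concave in $\gamma$ and vanishes at $\gamma=0$. It is therefore at least $\gamma/\gamma'$ times its value at $\gamma'$:
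\begin{equation}
 -\log\cN(t)\ge[1-o(1)]\,g\,t^{d+1}F_d(\tau_1)/\tau_1^{d+1}.
\end{equation}
As $\tau_1\to0$, this matches Eq.~\eqref{eq:jensen}. It remains to prove Eq.~\eqref{eq:main} at fixed $\tau$.

\subsection{Loschmidt echo in one dimension}

We first bound the echo from below. Build $B_s$ and $B_s^0$ from the same rings, so that $B_s\subset B_s^0$. If $B_t^0\neq\emptyset$, one of its sites can be traced back to the origin along a path of occupied sites. This path avoids all deletions with probability $e^{-\delta t}$, and in that case $B_t\ne\emptyset$. Equation~\eqref{eq:sandwich} gives
\begin{equation}\label{eq:lower1}
 \cN(t)\ge e^{-\delta t}\,\EE\big[e^{-g\int_0^tX_s\dd s};\min_{s\le t}X_s>0\big],
\end{equation}
where $X_0=1$ and the walk may now be continued on all of $\mathbb{Z}$.

With $\lambda_s=g(t-s)$, we have $g\int X_s\dd s=gt+\int\lambda_s\dd X_s$. The weight $\exp[-\int\lambda_s\dd X_s+\int h(\lambda_s)\dd s]$ is the likelihood ratio of the walk with rates $2\beta e^{-\lambda_s}$ and $2\alpha e^{\lambda_s}$. For $t\le t_*$ these rates are respectively at least and at most $w$. The new walk then dominates a symmetric one, and it stays positive with probability at least $c/\sqrt{1+t}$. Hence
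\begin{equation}
 \cN(t)\ge\frac{c\,e^{-\gamma t}}{\sqrt{1+t}}\,e^{-F_1(gt)/g},\qquad t\le t_*.
\end{equation}
For $t>t_*$, we use $\cN(t)\ge\cR_\gamma(t-t_*)\cN(t_*)$ and Eq.~\eqref{eq:return}. This proves the lower bound on $\cN$ in Eq.~\eqref{eq:main}.

The upper bound has to exclude a gain from holes. It rests on the following comparison, which is proved in Appendix~\ref{app:holes}. Fix $0<\eta<\Gamma_1/4$. For each $g$, let $\phi(0),\phi(1),\dots$ be positive numbers, and define
\begin{equation}
 z_n=\frac{\phi(n-1)}{\phi(n)},\quad h_n=2\beta(1-z_{n+1}^{-1})-2\alpha(z_n-1).
\end{equation}
The generator of $X$ maps $\phi(n)$ to $-h_n\phi(n)$. Assume that, uniformly in $n\ge1$ as $g\to0$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
 e^\eta\le z_n\le q+o(1),\qquad z_{n+1}-z_n=o(1),\\
 h_n+gn\ge E,
\end{gathered}
\end{equation}
where $E\in[0,3\Gamma_1/2]$ may depend on $g$. Then, for small $g$ and all $t$,
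\begin{equation}\label{eq:compare}
 \cN(t)\le C\,\frac{\phi(1)}{\phi(\bar n)}\,e^{-(E-Cg)t},\qquad \bar n=\Big\lceil\frac{E+\eta}{g}\Big\rceil .
\end{equation}
Thus a decay rate established in this way for intervals holds for the full process, up to an error of order $g$.

To apply it, let $h^{-1}:[0,\Gamma_1]\to[0,\log q]$ be the increasing inverse of $h$. Put $E_0=h(\min(\tau,\log q))$ and choose
\begin{equation}
 \log z_n=\max\big\{\eta,\;h^{-1}\big((E_0-gn)_+\big)\big\}.
\end{equation}
Since $h^{-1}$ is uniformly continuous, $h_n=h(\log z_n)+o(1)$, and Eq.~\eqref{eq:hyp} holds with $E=E_0-o(1)$. Summing $\log z_n$ up to $\bar n$ gives
\begin{equation}
 \limsup_{g\to0}g\log\cN(\tau/g)\le-E_0\tau+\int_0^{E_0}\!h^{-1}(x)\,\dd x+O(\eta).
\end{equation}
Integration by parts shows that the first two terms add up to $-F_1(\tau)$. Letting $\eta\to0$ completes the proof of Eq.~\eqref{eq:main} for $d=1$.

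The same bounds give Eq.~\eqref{eq:airy}. Let $\kappa=(g/w)^{1/3}$, fix $0<a<a_1$ and $\epsilon>0$, and take
\begin{equation}
 \phi(n)=q^{-n}\psi(\kappa n),\qquad\psi(y)=\Ai(y-a)+\epsilon .
\end{equation}
On $y\ge0$, the function $\psi$ exceeds $\epsilon$ and has bounded derivatives, so $z_n=q+O(\kappa)$. It obeys $\psi''=(y-a)(\psi-\epsilon)$. Setting $y=\kappa n$, we find, uniformly in $n$,
\begin{equation}
 h_n+gn=\Gamma_1+w\kappa^2\Big[a+\frac{(y-a)\epsilon}{\psi(y)}+O(\kappa)\Big].
\end{equation}
The middle term in the bracket is at least $-a\epsilon/\min_{[-a,0]}\Ai$. We apply Eq.~\eqref{eq:compare} and take $t\to\infty$, $g\to0$, $\epsilon\to0$, and $a\to a_1$, in this order. Since $g=o(\kappa^2)$, the result is $\Gamma(\gamma)\ge\Gamma_1+[a_1-o(1)]w\kappa^2$.

Conversely, Eq.~\eqref{eq:lower1} gives $\cN(t)\ge e^{-\delta t}[e^{-tH_g}]_{11}$. The operator $H_g$ has discrete spectrum and a positive ground state, so $\Gamma(\gamma)-\delta$ is at most its lowest eigenvalue. The trial state $\Ai(\kappa n-a_1)$ vanishes at $n=0$. By convergence of Riemann sums, its energy is $\Gamma_1+[a_1+o(1)]w\kappa^2$. This proves Eq.~\eqref{eq:airy}.

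\subsection{Loschmidt echo in higher dimensions}

For $d\ge2$, the lower bound on $\cN$ follows from $\cN(t)\ge\cR_\gamma(t-s)\cN(s)$ with $s=\min(t,t_*)$, together with Eqs.~\eqref{eq:return} and \eqref{eq:jensen}.

For the upper bound, we must show that waiting at microscopic size is the cheapest way to fall behind. Assign to a set the radius $V(B)=(|B|/\Omega_d)^{1/d}$. In Appendix~\ref{app:growth} we prove that a large cluster of any shape gains radius at nearly unit speed or faster. Precisely, for each small $\epsilon>0$ there are $T$ and $R$ such that
\begin{equation}\label{eq:block}
 \EE_B\,e^{-\Gamma_d[V(B^0_T)-V(B)]}\le e^{-(1-5\epsilon)\Gamma_dT}
\end{equation}
for every initial set with $|B|>R$.

Consider a history that is alive at time $s$, and inspect it at the times $s-jT\ge0$. Split according to the last of these times at which $|B^0|\le R$, if there is one. Equation~\eqref{eq:small} bounds the probability of the history up to that time. We skip the next block and apply Eq.~\eqref{eq:block} to all later blocks. If there is no such time, we apply it to every block. There are $O(s)$ cases and $\epsilon$ is arbitrary, so
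\begin{equation}\label{eq:moment}
 \EE\big[e^{-\Gamma_dV(B_s^0)};B_s^0\neq\emptyset\big]\le e^{-\Gamma_ds+o(s)}.
\end{equation}

We now return to $A_s$ through Eq.~\eqref{eq:intertwine} at $\gamma=0$. Let $0\le r\le s\le t$. If $V(B)\ge r+\epsilon t$, the binomial tail bound shows that a thinning of $B$ has at most $\rho\Omega_dr^d$ points with probability at most $e^{-ct^d}$. This is negligible because $d\ge2$. For the remaining sets we use Eq.~\eqref{eq:moment} and Markov's inequality. Since $\epsilon$ is again arbitrary,
\begin{equation}\label{eq:LD}
 \PP(|A_s|\le\rho\Omega_dr^d)\le e^{-\Gamma_d(s-r)+o(t)},
\end{equation}
uniformly in $r$ and $s$.

For an integer $j\ge0$, let $J_j$ be the total time $s\in[0,t]$ during which $|A_s|<\rho\Omega_d(s-j)_+^d$. Equation~\eqref{eq:LD} gives $\EE J_j\le e^{-\Gamma_dj+o(t)}$. Define the delay $j_*$ as the least $j$ with $J_j<1$, so that $j_*\le t+1$. Markov's inequality for $J_{j-1}$ gives $\PP(j_*=j)\le e^{-\Gamma_dj+o(t)}$. Because the threshold increases with $s$, we also have
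\begin{equation}
 Y_t\ge\frac{\rho\,\Omega_d}{d+1}\,(t-j_*-1)_+^{d+1}.
\end{equation}
Summing Eq.~\eqref{eq:FK} over the values of $j_*$ shows that $-\log\cN(t)$ is at least the minimum of Eq.~\eqref{eq:cost}, up to $o(t)$. This completes the proof of Eq.~\eqref{eq:main}.

\subsection{Loschmidt echo of individual circuits}

The denominator in Eq.~\eqref{eq:typical} is of order $\min(\gamma t^{d+1},t)$ and diverges. The left inequality therefore follows from Eq.~\eqref{eq:main} and Markov's inequality. By Eq.~\eqref{eq:cone}, the operator stays on at most $Ct^d$ sites with probability tending to one, and then $-\log\cN_U\le C\gamma t^{d+1}$. It remains to prove that $-\log\cN_U\le Ct$.

We use the anticoncentration inequality of Fefferman, Ghosh, and Zhan~\cite{fefferman2024}, who applied it along a path of gates in a similar way. For a polynomial $Q$ of degree two in the entries of a Haar gate and its adjoint, it states that $\PP(|Q|^2\le x\overline{|Q|^2})\le Cx^{2\nu}$ for all $x>0$, where $C,\nu>0$ depend only on $q$. Integration gives
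\begin{equation}\label{eq:anti}
 \overline{S^{-\nu}}\le C\,\big(\overline S\big)^{-\nu}
\end{equation}
for $S=|Q|^2$. By convexity of $x^{-\nu}$, the same bound holds for any finite sum of such squares.

Take $Q=\langle\cO(t)\cO\rangle$, so that $\cN_U\ge Q^2$. Fix all gate times, and fix all gates except the $k$ that touch the origin. Each of these acts on traceless two-site operators by a real orthogonal matrix of size $q^4-1$. By Schur orthogonality, its entries have mean zero, variance $(q^4-1)^{-1}$, and no correlations. Choose a basis containing $\cO\otimes I$, and consider the product over the $k$ gates of the corresponding diagonal entry. Its coefficient in $Q$ is $e^{-\gamma t/2}$, since the other gates act trivially on this history. The conditional mean of $Q^2$ is thus at least $e^{-\gamma t}(q^4-1)^{-k}$.

A partial average of $Q^2$ is a finite sum of squares of degree-two polynomials in any one remaining gate. We can therefore apply Eq.~\eqref{eq:anti} to the $k$ gates in turn. Since $k$ is Poisson distributed with mean $2dt$,
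\begin{equation}
 \overline{\cN_U(t)^{-\nu}}\le e^{\nu\gamma t}\,\overline{C^k}\le e^{C't}
\end{equation}
for $\gamma\le1$. Markov's inequality completes the proof of Eq.~\eqref{eq:typical}.

\section{Conclusions}

We obtained the leading weak-noise exponent of the averaged Loschmidt echo at all large times, for qubits and any other finite local dimension, and in any spatial dimension. The early and late regimes proposed in Ref.~\cite{yoshimura2025} both occur in these circuits. They are separated by a singularity, at which the dominant histories begin to postpone their growth. In one dimension the noise slows the operator front continuously before this happens. In higher dimensions the front is unaffected to leading order, and the transition occurs at the parametrically earlier time $p^{-1/d}$.

The singularity is established for the circuit average, in a regime where the echo is exponentially small in $p^{-1/d}$. For individual circuits we determined the exponent only up to a constant factor, and their exact scaling function remains open. So does the case of a fixed, translation-invariant Floquet circuit at finite $q$, for which no Markov description of operator growth is available.

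\appendix

\section{\uppercase{Control of holes in one dimension}}
\label{app:holes}

Here we prove Eq.~\eqref{eq:compare}. The idea is to combine two test functions. One depends on the extent of the operator and is insensitive to small holes. The other depends on $|B|$ and decays faster whenever a hole supplies extra boundary bonds.

Write $n=|B|$ and $m=m(B)$. Then $m=2$ for an interval and $m\ge4$ for any other nonempty set. Let $\ell(A)=\max A-\min A+1$. On nonempty sets, define
\begin{equation}
\begin{gathered}
 f=f_1+\chi f_2+f_3,\qquad\chi=\frac{32g}{\eta\,h(\eta)},\\
 f_1=\Lambda[\phi(\ell)],\qquad f_2=\phi(n),\qquad f_3=\phi(\bar n).
\end{gathered}
\end{equation}
All functions, including $\phi(\ell)$, are set to zero on the empty set. We show that, for small $g$,
\begin{equation}\label{eq:super}
 (\cG_B+E)f\le Cgf .
\end{equation}
It follows that $e^{(E-Cg)t-g\int_0^t|B_s|\dd s}f(B_t)$ is a nonnegative supermartingale. Since $f(\{0\})\le3\phi(1)$ and $f\ge\phi(\bar n)$ on nonempty sets, Eq.~\eqref{eq:sandwich} then gives Eq.~\eqref{eq:compare}.

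Consider $f_1$ first. When $\ell\ge2$, the extent of $A_t$ rises by one at rate $2\beta$ and falls by one at rate $2\alpha$, whatever the interior looks like. When $\ell=1$, it rises at rate $2v_B$, and
\begin{equation}
 2v_B(1-z_2^{-1})-h_1=2\alpha(z_1+z_2^{-1}-2)\ge0,
\end{equation}
because $z_1+z_2^{-1}\ge2\cosh\eta-o(1)$. In all cases, then, $\cG_A\phi(\ell)\le-(h_\ell+\gamma|A|)\phi(\ell)$.

For a nonempty thinning $A$ of $B$, let $k=|B\cap[\min A,\max A]|$. Given the endpoints of $A$, the mean of $|A|$ is at least $\rho k$. Using $\cG_B\Lambda=\Lambda\cG_A$ and $h_\ell+g\ell\ge E$, we obtain
\begin{equation}
 (\cG_B+E)f_1\le g\,\Lambda[(\ell-k)\phi(\ell)].
\end{equation}
The right-hand side vanishes if $B$ is an interval. In general, the bounds $e^\eta\le z_j\le5q/4$ imply
\begin{equation}
 (\ell-k)\phi(\ell)\le\frac{\phi(k)}{\eta}\le\Big(\frac{5q}{4}\Big)^{n-k}\frac{\phi(n)}{\eta}.
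\end{equation}
A thinning discards the $i$ leftmost and $j$ rightmost points of $B$ with probability $q^{-2(i+j)}$ when $i+j<n$. The mean of $(5q/4)^{n-k}$ is therefore at most $[1-5/(4q)]^{-2}<8$, and
\begin{equation}\label{eq:f1}
 (\cG_B+E)f_1\le\frac{8g}{\eta}\,\phi(n)\,\one_{m\ge4}.
\end{equation}

For $f_2$, each pair of boundary bonds contributes $-h_n\phi(n)$, and the deletions contribute $\delta n(z_n-1)\phi(n)$. Setting $f_2(\emptyset)=0$ only lowers the result. Since $h_n\ge h(\eta)-o(1)>0$, we have
\begin{align}
 (\cG_B+E)f_2&\le\big[\delta n(z_n-1)-h_n\one_{m\ge4}\big]\phi(n),\label{eq:f2}\\
 (\cG_B+E)f_3&\le(E-gn)f_3.\label{eq:f3}
\end{align}

Suppose that $gn\le2\Gamma_1$, so that $\delta n\le2\Gamma_1/(q^2-1)$. For $1\le z\le q$,
\begin{equation}
 h(\log z)=\frac{2(z-1)(q^2-z)}{z(q^2+1)}\ge\frac{(z-1)\Gamma_1}{q-1}.
\end{equation}
Consequently $\delta n(z-1)\le2h(\log z)/(q+1)\le\frac23h(\log z)$. One extra pair of boundary bonds thus outweighs all the deletions:
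\begin{equation}
 h_n-\delta n(z_n-1)\ge\tfrac13h(\eta)-o(1)\ge\tfrac14h(\eta).
\end{equation}
If $m\ge4$, Eqs.~\eqref{eq:f1} and \eqref{eq:f2} and the choice of $\chi$ give $(\cG_B+E)(f_1+\chi f_2)\le0$. If $m=2$, the same quantity is at most $C\chi\phi(n)\le C'gf_1$, because $f_1\ge\rho^2\phi(n)$ on intervals. The bound \eqref{eq:f3} is positive only when $gn<E$. There $f_3\le e^{-\eta^2/g}\phi(n)$, so that bound is below $g\chi f_2$ for small $g$. This proves Eq.~\eqref{eq:super} for $gn\le2\Gamma_1$.

Suppose instead that $gn>2\Gamma_1$. Then $n\ge\bar n$ for small $g$, so $\phi(n)\le f_3$. Moreover, $E\le3gn/4$. Adding Eqs.~\eqref{eq:f1}--\eqref{eq:f3} gives $(\cG_B+E)f\le(Cg-\frac14)\,gnf_3\le0$, which completes the proof.

\section{\uppercase{Growth of large clusters}}
\label{app:growth}

Here we prove Eq.~\eqref{eq:block}. There are no deletions in this appendix, and we drop the superscript from $B^0_t$. Put $n=|B|$, $b=n^{1-1/d}$, and $\theta=d\,\Omega_d^{1/d}$. We claim that, for a suitable fixed $T$,
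\begin{equation}\label{eq:weak}
 \PP_B\big(|B_T|-n\ge(1-4\epsilon)\theta Tb\big)\to1
\end{equation}
as $n\to\infty$, uniformly over sets of size $n$.

On this event, $V(B_T)-V(B)\ge(1-4\epsilon)T-o(1)$. In all cases, $V(B)-V(B_T)\le C(n-|B_T|)_+/b$. Since $b\to\infty$, Eq.~\eqref{eq:ruin} shows that $e^{-\Gamma_d[V(B_T)-V(B)]}$ has a bounded second moment. Thus Eq.~\eqref{eq:weak} implies Eq.~\eqref{eq:block}.

We first reduce the claim to sets with a small boundary. Let $K=2\theta/(v_B\epsilon)$, and let $\sigma$ be the first time at which $m(B_\sigma)\le Kb$. The size is a rate-one walk of drift $v_B$, evaluated at the time $\int m(B_s)\,\dd s$. On the event $\sigma>\epsilon T$, this time is at least $K\epsilon Tb$. By the law of large numbers, the size has then grown by at least $\theta Tb$, except with vanishing probability.

On the event $\sigma\le\epsilon T$, we restart from $B'=B_\sigma$ and run for a time $T'=(1-\epsilon)T$. By Eq.~\eqref{eq:ruin}, the losses before and after this interval are at most $\sqrt b$ with probability tending to one. By Chebyshev's inequality, it suffices to show that
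\begin{equation}\label{eq:meanvar}
\begin{gathered}
 \EE|B'_{T'}|-|B'|\ge(1-3\epsilon)\theta T'b,\\
 \mathrm{Var}\,|B'_{T'}|\le Cb,
\end{gathered}
\end{equation}
whenever $m(B')\le Kb$ and $|B'|\ge n-\sqrt b$. Note that $K$ does not depend on $T$.

Tile the lattice with cubes of side $l$, where $q^{-2l^d}<\epsilon/2$. Let $B^\circ$ be the union of the cubes contained in $B'$. A partly filled cube contains a boundary bond, so $|B'\setminus B^\circ|\le l^dKb$. Replace each site of $B^\circ$ by its unit cell, and take the Minkowski sum with $(1-\epsilon)T'D$. Let $G$ be the set of sites whose cells meet this sum. The Brunn--Minkowski inequality gives
\begin{equation}
 |G|\ge|B^\circ|+(1-\epsilon)\theta T'|B^\circ|^{1-1/d},
\end{equation}
and hence $|G\setminus B'|\ge[(1-\epsilon)\theta T'-l^dK-o(1)]b$.

Every $y\in G$ lies in $x+(1-\epsilon)T'D+[-1,1]^d$ for some site $x$ of a full cube. By Eq.~\eqref{eq:ruin}, the cluster of some site of that cube survives with probability greater than $1-\epsilon/2$. Apply Eq.~\eqref{eq:shape}, with $\epsilon/2$, to each of the $l^d$ sites. Additivity then gives $\PP(y\in B'_{T'})\ge1-\epsilon$ for all large $T$, uniformly in $y$ and $B'$.

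We must also count the sites that are lost. Trace a site $y$ backward in time, moving only when it copies a neighbor. The path is a symmetric random walk, with displacement $Z$, and $y\in B'_{T'}$ whenever $y+Z\in B'$. A unit translation moves at most $m(B')$ points out of $B'$, so
\begin{equation}
 \EE|B'\setminus B'_{T'}|\le m(B')\,\EE\|Z\|_1\le C\sqrt T\,Kb,
\end{equation}
with $C$ independent of $T$. The mean increase in size, divided by $b$, is therefore at least
\begin{equation}
 (1-\epsilon)^2\theta T'-l^dK-CK\sqrt T-o(1).
\end{equation}
For a large enough $T$, which we now fix, this proves the first line of Eq.~\eqref{eq:meanvar}.

For the variance, put $\xi_y=\one_{y\in B'_{T'}}-\one_{y\in B'}$. This variable is determined by the rings in the backward light cone of $y$. It vanishes unless that cone reaches a boundary bond of $B'$. If $r_y$ is the distance from $y$ to the nearest such bond, Eq.~\eqref{eq:cone} gives $|\mathrm{Cov}(\xi_y,\xi_{y'})|\le Ce^{-r_y}$. For distant $y$ and $y'$, restricting each cone to radius $|y-y'|/3$ makes the two variables independent, so the covariance is also at most $Ce^{-|y-y'|/3}$ in modulus. Summing the geometric mean of the two bounds over $y$ and $y'$ gives at most $Cm(B')$. This proves the second line.

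\section{\uppercase{The averaged DRPM echo at finite} $q$}
\label{app:floquet}

Here we show that the limits $q\to\infty$ and $t\to\infty$ do not commute for the averaged DRPM echo. The mechanism is the familiar effect of rare weak links in systems with quenched disorder~\cite{nahum2018weak}.

One period of the model consists of fixed on-site Haar unitaries, a fixed diagonal gate on each bond, and depolarizing noise of strength $p$~\cite{chan2018,yoshimura2025}. Each diagonal gate has $q^2$ independent centered Gaussian phases. Write $\|X\|^2=\langle X^\dagger X\rangle$. Each period multiplies the norm of a traceless operator by at most $1-p$, so $\cN(t)\le(1-p)^{2t}$.

If the $2q^2$ phases on the two bonds touching the origin are set to zero, the operator stays at the origin and has norm exactly $(1-p)^t$. If these phases are at most $\zeta$ in modulus, the Floquet unitary differs from the decoupled one by at most $2\zeta$ in operator norm. The two one-period maps then differ by at most $4\zeta(1-p)$ on traceless operators. A telescoping sum gives
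\begin{equation}
 \|\cO(t)\|\ge(1-4\zeta t)(1-p)^t .
\end{equation}
For $\zeta=1/(8t)$, the condition on the phases has probability at least $ct^{-2q^2}$. Hence, for all $t\ge1$,
\begin{equation}
 c\,t^{-2q^2}(1-p)^{2t}\le\cN(t)\le(1-p)^{2t}.
\end{equation}
At every finite $q$, the asymptotic decay rate of the averaged echo is thus exactly $-2\log(1-p)$, which vanishes with $p$. This is consistent with Ref.~\cite{yoshimura2025}, where $q\to\infty$ is taken first.

\end{document}
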